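# Chargino contributions to ε′/ε in the left-right supersymmetric model to all orders in squark mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the chargino $Z$ and chromomagnetic penguins of the left-right supersymmetric model with gaugino vertices, exactly in the squark and chargino mass matrices. The right-handed wino generates a right-handed $\bar sdZ$ coupling, which weighs 3.5 times more in $\epsilon'/\epsilon$ than the coupling known from the MSSM. We find the exact maximum of the non-decoupling contribution over all up squark mass matrices with a given lightest mass and a given size of left-right mixing. We obtain a new bound on a product of RL insertions. In one class of parity-symmetric models, our benchmark bounds are 1.7 to 3.7 times stronger than in the MSSM. We also prove that the dipole linear in one LR insertion is suppressed by $M_W^2/M_{W_R}^2$, so the bounds previously derived from it fail for a heavy $W_R$.

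PACS number(s): 11.30.Er, 12.60.Jv, 13.25.Es

## 1 Introduction

Direct CP violation in $K\to\pi\pi$ is sensitive to new phases at scales well above a TeV. The measured value is [1]
$$
\mathrm{Re}(\epsilon'/\epsilon)=(1.66\pm0.23)\times10^{-3}. \tag{1}
$$
A Standard Model (SM) evaluation with lattice matrix elements gives $(1.39\pm0.52)\times10^{-3}$ [2], which leaves room for a new contribution of order $10^{-3}$.

Chargino loops make this ratio a probe of up squark mixing. In the minimal supersymmetric model (MSSM), single insertions were considered in Ref. [3]. The dominant effect is the left-handed $Z$ penguin with two LR insertions found by Colangelo and Isidori [4] and applied to $\epsilon'/\epsilon$ in Ref. [5]. Endo *et al.* [6] showed numerically, for a chosen texture, that it can reach $10^{-3}$ for squarks as heavy as 4–6 TeV.

For the left-right supersymmetric model (LRSUSY), the only chargino analysis we know is that of Frank and Nie [7]. They found bounds of $4\times10^{-4}$ to $6\times10^{-2}$ on $|\mathrm{Im}(\delta^u_{12})_{LR}|$. That calculation keeps one insertion and has no $\Delta I=3/2$ amplitude. Its chargino matrix omits $SU(2)_R$ breaking. Its chirality-flipping term also has the left-handed wino at both vertices, although this field does not couple to right-handed quarks.

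Here we treat left-right squark mixing without these restrictions. General one-loop $Z$ penguins are available [8], as are LRSUSY amplitudes for $B$ decays [9]. It is also known that a right-handed $Z$ coupling is enhanced in $\epsilon'/\epsilon$ [10] and that gluinos can generate one from down squark mixing [11]. To our knowledge, three results are new:

- the right-handed wino contribution to $\epsilon'/\epsilon$ from two insertions, and the bounds it implies;
- an optimal bound valid to all orders in squark mixing, which is also new in the MSSM limit;
- an upper limit on the single-insertion dipole for an arbitrary chargino spectrum.

Section 2 states the analytic results, Section 3 gives the numerical bounds, and Section 4 concludes. The derivations and proofs are in the appendix.

## 2 The analytic formulas

### 2.1 Effective Hamiltonian for $\Delta S=1$ processes

The electroweak group is $SU(2)_L\times SU(2)_R\times U(1)_{B-L}$, broken by triplets and two bidoublets. We work with down quark mass eigenstates $d_a$, $a=d,s,b$. Let $\tilde u_{La}$ and $\tilde u_{Ra}$ be the up squarks in the corresponding doublets. The gaugino vertices are
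$$
\mathcal L=-g_L\,\bar d_{La}\tilde W_L^-\tilde u_{La}-g_R\,\bar d_{Ra}\tilde W_R^-\tilde u_{Ra}+\mathrm{h.c.} \tag{2}
$$
As in Ref. [7], we omit Yukawa vertices but keep gaugino–higgsino mixing. All exact statements below refer to one loop with the vertices (2).

The squark mass matrix is an arbitrary positive $6\times6$ matrix,
$$
\mathcal M^2=\begin{pmatrix}\mathcal M^2_{LL}&\Delta\\ \Delta^\dagger&\mathcal M^2_{RR}\end{pmatrix},\qquad \Delta=m_{\tilde q}^2\,K_L^\dagger\,\delta^u_{LR}\,K_R . \tag{3}
$$
Here $K_{L,R}$ are the quark mixing matrices and $m_{\tilde q}$ is the average squark mass. We write $m$ for the lightest up squark mass and $\|\cdot\|$ for the largest singular value.

The chargino mass matrix $X$ is given in Eq. (A1). For Euclidean momentum $k^2=t$, define
$$
D=(t+\mathcal M^2)^{-1},\qquad H=\begin{pmatrix}0&X\\X^\dagger&0\end{pmatrix},\qquad \mathcal G=(t+H^2)^{-1}.
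$$
Let $|L\rangle$ be the $\tilde W_L$ entry of the first block of $H$, and $|R\rangle$ the $\tilde W_R$ entry of the second. These are the components that appear in (2). Set
$$
G_A=\langle A|\mathcal G|A\rangle\quad(A=L,R),\qquad F=\langle L|H\mathcal G|R\rangle ,
$$
so that $0<G_A\le1/t$.

The loops generate
$$
\mathcal L_{\rm eff}=-\frac{g_L}{\cos\theta_W}Z_\mu\,\bar d\gamma^\mu(\zeta_LP_L+\zeta_RP_R)d+\left(g_s\,\bar d_L\,c\,\sigma^{\mu\nu}T^aG^a_{\mu\nu}d_R+\mathrm{h.c.}\right).
$$
The flavor-changing entries of these matrices are
$$
\zeta_L=\frac{g_L^2}{64\pi^2}(N_L-S_L),\qquad \zeta_R=\frac{g_R^2}{64\pi^2}(N_R+S_R), \tag{4}
$$
$$
S_L=\int_0^\infty\! dt\,t^2G_L\,D_{LR}D_{LR}^\dagger,\qquad S_R=\int_0^\infty\! dt\,t^2G_R\,D_{LR}^\dagger D_{LR}, \tag{5}
$$
and, up to an overall phase convention,
$$
c=\frac{g_Lg_R}{32\pi^2}\int_0^\infty dt\;t\,F\,[D^2-tD^3]_{LR}. \tag{6}
$$

The matrices $S_A$ come from $Z$ emission off the squark. The matrices $N_A$, defined in Eq. (A3), come from emission off the chargino. They obey
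$$
\|N_A\|\le4g_A^2v^2\,\frac{\ln(m^2/m_A^2)}{m^2-m_A^2},\qquad v=174\ \text{GeV}. \tag{7}
$$
Here $m_L=|M_L|$, and $m_R$ is the lighter mass of the $\tilde W_R$–triplet higgsino system before electroweak breaking.

For $\Delta=0$ only $N_A$ remains. The $Z$ penguin from LL or RR insertions therefore decouples, in agreement with Ref. [4] and contrary to Ref. [7]. Boxes and the photon, gluon and $Z'$ vector penguins lack the factor $1/M_Z^2$. They are smaller than the $S_A$ terms by $M_W^2/m^2$ or $M_W^2/M_{W_R}^2$, up to logarithms. Thus only $S_L$ and $S_R$ survive when the new masses are scaled up at fixed insertions.

### 2.2 Hadronic matrix elements

We use the next-to-leading-order master formula [12]. For $\mathcal H=-\sum_b(C_bQ_b+C_b'Q_b')$ at 160 GeV, where primes denote flipped chiralities,
$$
\epsilon'/\epsilon=\sum_bP_b\,\mathrm{Im}(C_b-C_b')\ \text{TeV}^2 .
$$
We need the color-singlet operators $(\bar s\gamma_\mu P_Ld)(\bar q\gamma^\mu P_{R,L}q)$. Summing Table 3 of Ref. [12] over quarks of equal charge gives
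$$
P^u_{LR}=-141.9,\quad P^d_{LR}=134.4,\quad P^u_{LL}=-3.7,\quad P^d_{LL}=2.6 .
$$

$Z$ exchange gives coefficients $-4\sqrt2G_F(\zeta_A)_{sd}\,(T_{3L}-Q\sin^2\theta_W)_q$, with $4\sqrt2G_F=66.0\ \text{TeV}^{-2}$. For $\sin^2\theta_W=0.231$, the last factor is $(0.346,-0.423)$ for $(u_L,d_L)$ and $(-0.154,0.077)$ for $(u_R,d_R)$. The sums weighted with $P_b$ are $29.8$ for $A=L$ and $-105.2$ for $A=R$. The second enters through $-C'_b$, so
$$
(\epsilon'/\epsilon)_Z=-10^3\,\mathrm{Im}\,(1.97\,\zeta_L+6.94\,\zeta_R)_{sd}.
$$
With $g_L^2=g_R^2=0.42$, the non-decoupling contribution is
$$
\boxed{(\epsilon'/\epsilon)_S=k_L\,\mathrm{Im}(S_L)_{sd}-k_R\,\mathrm{Im}(S_R)_{sd},\qquad k_L=1.31,\quad k_R=4.61.} \tag{8}
$$
The MSSM result is the first term alone.

For the operator $m_s\,\bar s\sigma^{\mu\nu}T^aP_Ld\,G^a_{\mu\nu}$ one has $P=-0.35\pm0.12$ [13]. With $g_s=1.17$ and $m_s=52$ MeV at 160 GeV,
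$$
|\epsilon'/\epsilon|_g=7.9\times10^3\ \text{TeV}\;|\mathrm{Im}(c_{sd}+c_{ds})|. \tag{9}
$$

### 2.3 General bounds and the role of parity

**Largest non-decoupling contribution.** Fix any chargino matrix. Let $\mathcal M^2$ range over all matrices with lightest eigenvalue $m^2$ and $\|\Delta\|\le\tau$. Then $(\epsilon'/\epsilon)_S$ takes exactly the values
$$
\boxed{|\epsilon'/\epsilon|_S\le\tfrac12(k_La_L+k_Ra_R),\qquad a_A=\int_0^\infty\frac{\tau^2\,t^2\,G_A(t)\,dt}{(t+m^2)^2(t+m^2+2\tau)^2}.} \tag{10}
$$
No texture, degeneracy or expansion in insertions is assumed. This contribution can therefore saturate (1) if and only if the right-hand side is at least $1.66\times10^{-3}$. Dropping $a_R$ gives the optimal MSSM bound.

If $m_{\max}$ is the heaviest up squark mass, Eq. (10) implies for every chargino spectrum that
$$
|\epsilon'/\epsilon|_S\le\frac{k_L+k_R}{12}\,\ln^2\frac{m_{\max}}{m}. \tag{11}
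$$
Saturation thus requires an up squark mass splitting of at least about 6%, at any overall scale.

**Parity.** With parity and real vacuum expectation values, the quark mass matrices and the LR squark block are Hermitian [14]. Making the down quark masses positive gives
$$
\Delta=\Delta_0\Sigma,\qquad \Delta_0=\Delta_0^\dagger,\qquad \Sigma=\mathrm{diag}(\eta_d,\eta_s,\eta_b),
$$
where $\eta_a$ are the signs of the mass eigenvalues. Hence $\Delta^\dagger\Delta=\Sigma\,\Delta\Delta^\dagger\,\Sigma$.

For flavor-universal diagonal blocks, $D_{LR}=-\Delta/[(t+m_{LL}^2)(t+m_{RR}^2)]+O(\Delta^3)$. To second order in $\Delta$, Eq. (5) then gives
$$
(S_R)_{sd}=\eta\rho\,(S_L)_{sd},\qquad \eta=\eta_d\eta_s,\qquad \rho=\frac{I_R}{I_L},\qquad I_A=\int_0^\infty\frac{t^2G_A\,dt}{(t+m_{LL}^2)^2(t+m_{RR}^2)^2}.
$$
Therefore
$$
(\epsilon'/\epsilon)_S=(1-3.5\,\eta\rho)\,(\epsilon'/\epsilon)_S^{\rm MSSM}. \tag{12}
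$$
The two chiralities do not cancel even for $\eta=\rho=1$, because the flavor-diagonal $Z$ couplings violate parity. The maximum in (10) is attained by a parity-symmetric matrix with $\eta=-1$.

**Single insertion.** Take degenerate squarks and one entry $\delta$ of $\delta^u_{LR}$, and work to first order in $\delta$, as in Ref. [7]. Let $\bar M=\max(|M_R|,|\mu_R|)$, where $M_R$ and $\mu_R$ are the $SU(2)_R$ gaugino and triplet higgsino mass parameters. For any $K_R$, $M_L$, bidoublet parameters and phases,
$$
|c_{sd}|+|c_{ds}|\le\frac{29}{54}\,\frac{g_L^2g_R^2v^2}{32\pi^2}\,\frac{\sqrt{\bar M^2+\frac{16}{29}m_{\tilde q}^2}}{m_R^2\,m_{\tilde q}^2}\,|\delta|. \tag{13}
$$
For equal triplet vacuum expectation values, $m_R\ge M_{W_R}-\bar M$. For the Higgs sector adopted in Ref. [15], $c$ vanishes identically.

## 3 Numerical analysis

We take $\Delta$ as the only new source of flavor violation and require its contribution not to exceed the central value in (1). This is conservative, since the SM prediction leaves at most $1.4\times10^{-3}$ at $2\sigma$.

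For degenerate squarks and $G_A=1/(t+m_A^2)$, Eq. (5) reduces at second order to $(S_A)_{sd}=z_A\,h(m_A^2/m_{\tilde q}^2)$, where
$$
z_L=\frac{(\Delta\Delta^\dagger)_{sd}}{m_{\tilde q}^4},\qquad z_R=\frac{(\Delta^\dagger\Delta)_{sd}}{m_{\tilde q}^4},
$$
$$
h(x)=\int_0^\infty\frac{y^2\,dy}{(y+x)(y+1)^4}=\frac{1-6x+3x^2+2x^3-6x^2\ln x}{6(1-x)^4}.
$$
For mixing with the stops,
$$
\mathrm{Im}\,z_L\simeq\mathrm{Im}[(\delta^u_{23})_{LR}(\delta^u_{13})^*_{LR}],\qquad \mathrm{Im}\,z_R\simeq\mathrm{Im}[(\delta^u_{23})_{RL}(\delta^u_{13})^*_{RL}].
$$
As a check, $8\pi^2(\zeta_L)_{sd}/g_L^2=-z_Lh/8$ reproduces Eqs. (2.13)–(2.14) of Ref. [6] in sign and normalization.

The resulting limits are in Table 1. They depend only on mass ratios.

| $m_{\tilde q}$ (TeV) | 2 | 3 | 5 | 10 |
|---|---|---|---|---|
| $h(m_L^2/m_{\tilde q}^2)$ | 0.152 | 0.159 | 0.164 | 0.166 |
| $h(m_R^2/m_{\tilde q}^2)$ | 0.0306 | 0.0509 | 0.0833 | 0.126 |
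| $z_L$ alone (as in the MSSM) | 8.4 | 8.0 | 7.8 | 7.7 |
| $z_R$ alone | 11.8 | 7.1 | 4.3 | 2.9 |
| parity, $\eta=-1$ | 4.9 | 3.7 | 2.8 | 2.1 |
| parity, $\eta=+1$ | – | – | 9.7 | 4.6 |

**Table 1.** Loop functions, and limits on $10^3\,|\mathrm{Im}\,z|$, for $m_L=0.5$ TeV and $m_R=M_{W_R}=5$ TeV (equal triplet expectation values, $M_R=\mu_R=0$). Dashes mark points where the two terms in (12) largely cancel.

The limit on $z_R$ has no counterpart in the MSSM chargino amplitude. For $\eta=-1$, the limits improve on the MSSM ones, evaluated with the same hadronic input, by factors of 1.7, 2.1, 2.8 and 3.7. At $m_{\tilde q}=5$ TeV, with equal insertions and a maximal phase, saturation needs trilinear couplings of about $1.5\,m_{\tilde q}$ instead of $2.5\,m_{\tilde q}$.

The hadronic uncertainty of $k_{L,R}$ is about 10%, and we estimate a similar effect from running above 160 GeV. For CKM-like $K_R$, power counting puts the omitted Yukawa vertices at relative order $m_t|K_{ts}|/(m_{\tilde q}|z|^{1/2})$, a few per cent here.

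The new term also changes the correlation with $K_L\to\pi^0\nu\bar\nu$. That amplitude is proportional to
$$
\mathrm{Im}\left[\lambda_tX_{\rm SM}-\tfrac18(1-\eta\rho)(S_L)_{sd}\right],\qquad \mathrm{Im}\,\lambda_tX_{\rm SM}\simeq2.15\times10^{-4}.
$$
In the MSSM a positive shift of $\epsilon'/\epsilon$ lowers the rate [6], and a shift of $10^{-3}$ multiplies it by 0.3. For $\eta=+1$ and $0.28<\rho<1$, both observables rise together. At $m_{\tilde q}=5$ TeV, where $\rho=0.51$, the same shift multiplies the rate by 1.6. Such a pattern is known to be possible with both $Z$ chiralities [10]. Here the masses fix their ratio.

For the single insertion, Eqs. (9) and (13) give
$$
|\epsilon'/\epsilon|_g\le0.072\ \text{TeV}^3\;\frac{\sqrt{\bar M^2+\frac{16}{29}m_{\tilde q}^2}}{m_R^2\,m_{\tilde q}^2}\;|\delta| .
$$
Table 2 evaluates this at the squark masses used in Ref. [7].

| $m_{\tilde q}$ (GeV) | 300 | 500 | 700 | 900 |
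|---|---|---|---|---|
| Weakest limit in Ref. [7] | 0.0014 | 0.0056 | 0.020 | 0.058 |
| Saturation requires $\lvert\delta\rvert$ of at least | 0.085 | 0.20 | 0.34 | 0.48 |

**Table 2.** The dipole from $(\delta^u_{12})_{LR}$, for $M_{W_R}=5$ TeV, equal triplet expectation values and $\bar M\le450$ GeV.

Every LR limit of Ref. [7] is then too strong by a factor of at least 8, far beyond the 35% uncertainty in (9).

## 4 Conclusions

Left-right up squark mixing enters $\epsilon'/\epsilon$ in the LRSUSY mainly through two $Z$ penguins, one for each wino. The right-handed one is the larger once the squarks are heavier than about half the $W_R$ mass. It gives a new limit on RL insertions, tightens the MSSM limit when $\eta=-1$, and can reverse the correlation with $K_L\to\pi^0\nu\bar\nu$ when $\eta=+1$. Equation (10) determines, to all orders in squark mixing, when these penguins can saturate the measured value. The single-insertion dipole is suppressed by the $SU(2)_R$ breaking scale.

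We have not derived replacement limits for single LL and RR insertions. We have also not imposed vacuum stability or $\Delta S=2$ constraints, including the effect of a right-handed $Z$ coupling on $\epsilon$ [16]. These may exclude points that saturate (10), but they cannot invalidate it as an upper bound.

## Appendix

**Chargino masses.** Write $\mathcal L=-\psi^{+T}X\psi^-+\mathrm{h.c.}$, ordering the fields as $\tilde W_L$, $\tilde W_R$, the two bidoublet higgsinos, and the right-handed triplet higgsino. Then
$$
X=\begin{pmatrix}M_L&0&g_L\kappa_d^T&0\\0&M_R&-g_R\kappa_u^T&-\sqrt2g_Rv_R\\ g_L\kappa_u&-g_R\kappa_d&\hat\mu&0\\0&\sqrt2g_R\bar v_R&0&\mu_R\end{pmatrix}. \tag{A1}
$$
This is Eq. (2.21) of Ref. [15], with a general $2\times2$ matrix $\hat\mu$ and vanishing left triplet expectation values. The two-component vectors $\kappa_{u,d}$ satisfy $|\kappa_u|^2+|\kappa_d|^2=v^2$, and $M_{W_R}^2\simeq g_R^2(v_R^2+\bar v_R^2)$.

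Let $X_R$ be the $2\times2$ block of $\tilde W_R$ and the triplet higgsino, with singular values $m_R\le m_R'$. For $v_R=\bar v_R$, its off-diagonal part is $M_{W_R}$ times a unitary matrix, which gives $m_R\ge M_{W_R}-\bar M$.

Ref. [15] takes $\kappa_u\propto(1,0)$, $\kappa_d\propto(0,1)$ and off-diagonal $\hat\mu$. Then $(\tilde W_L^+,\tilde H_1^+)$ and $(\tilde W_L^-,\tilde H_2^-)$ form a closed block, so $F=0$ and $c=0$.

**The $Z$ penguin.** In Euclidean space the chargino propagator is $\mathcal S=(-i\not k+H)\mathcal G$. The loop adds to the quark action
$$
-g_A^2\,\bar d_A\int\frac{d^4k}{(2\pi)^4}\langle A|\mathcal S(k)|A\rangle\,D_{AA}(-k)\,d_A .
$$
A constant field $B_\mu$ coupled to $T=T_{3L}-Q\sin^2\theta_W$ shifts each momentum by $BT$. Thus
$$
\delta D(-k)=2k\cdot B\;DTD,\qquad \delta\mathcal S=-\mathcal S\,i\not B\,T\,\mathcal S .
$$
Angular averaging gives $\not k\,(k\cdot B)\to t\not B/4$ and $\not k\not B\not k\to-t\not B/2$. The coefficient of $\bar d_A\,i\not B\,d_A$ is therefore
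$$
\frac{g_A^2}{16\pi^2}\int dt\,t\left\{\frac t2G_A[DTD]_{AA}+\langle A|\frac t2\mathcal GT\mathcal G+\mathcal GHTH\mathcal G|A\rangle\,D_{AA}\right\}. \tag{A2}
$$

On each line, write $T$ as the charge of the field at the vertex plus a remainder $\hat T$. For the constant parts, use $H^2\mathcal G^2=\mathcal G-t\mathcal G^2$ and
$$
t\,\langle A|\mathcal G-\tfrac t2\mathcal G^2|A\rangle D-\tfrac{t^2}2G_AD^2=\frac d{dt}\left(\tfrac{t^2}2G_AD\right).
$$
The boundary term is proportional to the unit matrix and does not change flavor. The rest is the quark charge times the wave-function correction $(g_A^2/32\pi^2)\int dt\,t^2G_A[D^2]_{AA}$. It disappears when the quark fields are normalized.

On the squark line, $\hat T$ is $-\frac12$ times the projector on $\tilde u_R$ for $A=L$, and $+\frac12$ times the projector on $\tilde u_L$ for $A=R$. This gives the $S_A$ terms of (4), with their signs. On the chargino line, $\hat T=T_{3L}+1$ for $A=L$ and $\hat T=T_{3L}$ for $A=R$. This gives
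$$
N_A=4\int_0^\infty dt\;t\,w_AD_{AA},\qquad w_A=\langle A|\tfrac t2\mathcal G\hat T\mathcal G+\mathcal GH\hat TH\mathcal G|A\rangle . \tag{A3}
$$

**The dipole.** The gluon attaches only to the squark, with vertex $(p+p'-2k)_\mu$ for quark momenta $p$ and $p'$. Expanding both squark propagators to first order in $p,p'$ and averaging gives $(p+p')_\mu(D^2-tD^3)$. The chirality-flipping chargino propagator is $F$. The Gordon identity turns $(p+p')_\mu G^\mu$ into $\frac12\sigma^{\mu\nu}G_{\mu\nu}$, up to sign. This gives (6).

**Proof of Eq. (10).** Put $u=t+m^2$ and $W=\mathcal M^2-m^2\ge0$. We first show that
$$
\|D_{LR}\|\le\frac{\tau}{u(u+2\tau)}. \tag{A4}
$$
Take a unit vector $e$ in the R block. Write $De=\alpha p+\beta q$, with unit vectors $p$ and $q$ in the L and R blocks. Define
$$
w_1=p^\dagger Wp,\qquad w_2=q^\dagger Wq,\qquad b=p^\dagger Wq .
$$
Then $|b|\le\tau$. Positivity gives $w_1w_2\ge|b|^2$, and hence $w_1+w_2\ge2|b|$. Projecting $(u+W)De=e$ on $p$ and $q$ gives
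$$
(u+w_1)\alpha+b\beta=0,\qquad b^*\alpha+(u+w_2)\beta=q^\dagger e .
$$
It follows that
$$
|\alpha|=\frac{|b|\,|q^\dagger e|}{u^2+u(w_1+w_2)+w_1w_2-|b|^2}\le\frac{|b|}{u(u+2|b|)} .
$$
The last expression increases with $|b|$, which proves (A4).

Equations (5) and (A4) give $0\le S_A\le a_A$ as Hermitian matrices. With flavor basis vectors $e_a$ and $n_\pm=(e_d\pm ie_s)/\sqrt2$,
$$
2\,\mathrm{Im}(S_A)_{sd}=n_+^\dagger S_An_+-n_-^\dagger S_An_- .
$$
Both terms lie in $[0,a_A]$, so $|\mathrm{Im}(S_A)_{sd}|\le a_A/2$. This proves the inequality.

For equality, choose
$$
\mathcal M^2_{LL}=\mathcal M^2_{RR}=m^2+\tau,\qquad \Delta=\tau\,(n_+e_b^\dagger+e_bn_-^\dagger).
$$
The lightest eigenvalue is $m^2$, $\|\Delta\|=\tau$, and $D_{LR}=-\Delta/[u(u+2\tau)]$. Hence
$$
S_L=a_L(n_+n_+^\dagger+e_be_b^\dagger),\qquad S_R=a_R(n_-n_-^\dagger+e_be_b^\dagger).
$$
These give $\mathrm{Im}(S_L)_{sd}=a_L/2$ and $\mathrm{Im}(S_R)_{sd}=-a_R/2$, so the bound is reached. Replacing $i$ by $e^{i\phi}$ in $n_\pm$ multiplies the result by $\sin\phi$, so every intermediate value occurs. The matrix $\Delta\,\mathrm{diag}(1,-1,1)$ is Hermitian, as parity with $\eta=-1$ requires.

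**Proof of Eq. (11).** The matrix $\Delta$ is a block of $\mathcal M^2-(m_{\max}^2+m^2)/2$, so we may take $\tau=(m_{\max}^2-m^2)/2$. With $G_A\le1/t$ and $\ell=\ln(m_{\max}/m)$, the integral in (10) gives
$$
a_A\le\tfrac12(\ell\coth\ell-1)\le\ell^2/6 .
$$

**Proof of Eq. (7).** Split $H=H_0+V$, where $V$ contains the $\kappa$ entries. Let $r=(H-i\sqrt t)^{-1}=(H+i\sqrt t)\mathcal G$, and define $r_0$ in the same way from $H_0$. Then $\|r\|\le t^{-1/2}$. From (A1),
$$
\|Vr_0|A\rangle\|\le g_Av\,(t+m_A^2)^{-1/2},
$$
and the same holds with $r_0^\dagger$.

Let $\Pi$ project on the states with $\hat T\ne0$. Since $H_0$ conserves $T_{3L}$, we have $\Pi r_0|A\rangle=0$, and so $\Pi r|A\rangle=-\Pi rVr_0|A\rangle$. The vectors $\mathcal G|A\rangle$ and $H\mathcal G|A\rangle$ lie in different blocks, and $\|\hat T\|\le1$. Hence
$$
|w_A|\le t\,\|\Pi\mathcal G|A\rangle\|^2+\|\Pi H\mathcal G|A\rangle\|^2=\|\Pi r|A\rangle\|^2\le\frac{g_A^2v^2}{t\,(t+m_A^2)} .
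$$
Inserting this and $\|D\|\le1/(t+m^2)$ in (A3) gives (7).

**Proof of Eq. (13).** We have $F=\langle L|r|R\rangle$ and the exact identity
$$
r=r_0-r_0Vr_0+r_0VrVr_0 .
$$
The states $|L\rangle$ and $|R\rangle$ differ by one unit of $T_{3L}$, while $V$ changes it by one half. Only the last term contributes to $F$.

The matrix $V$ acts only on the two wino components of $r_0|R\rangle$. One has modulus at most $\sqrt t/m_R^2$. The other is
$$
\left[X_R(t+X_R^\dagger X_R)^{-1}\right]_{11}=\frac{tM_R+\mu_R^*\det X_R}{(t+m_R^2)(t+m_R'^2)} .
$$
The numerator has modulus at most $\bar M(t+m_Rm_R')$, and the denominator is at least $(t+m_Rm_R')^2$. This component is thus at most $\bar M/m_R^2$ in modulus. Therefore
$$
|F|\le\|Vr_0^\dagger|L\rangle\|\,\|r\|\,\|Vr_0|R\rangle\|\le\frac{g_Lg_Rv^2\sqrt{t+\bar M^2}}{t\,m_R^2}.
$$

To first order in $\Delta$,
$$
[D^2-tD^3]_{LR}=\Delta\,\frac{t-2m_{\tilde q}^2}{(t+m_{\tilde q}^2)^4}.
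$$
Set $t=m_{\tilde q}^2y$ in (6) and use
$$
\int_0^\infty\frac{|y-2|}{(1+y)^4}dy=\frac{29}{54},\qquad\int_0^\infty\frac{y\,|y-2|}{(1+y)^4}dy=\frac8{27}.
$$
The Cauchy–Schwarz inequality gives
$$
\int_0^\infty\sqrt{\bar M^2+m_{\tilde q}^2y}\;\frac{|y-2|}{(1+y)^4}\,dy\le\frac{29}{54}\sqrt{\bar M^2+\tfrac{16}{29}m_{\tilde q}^2}.
$$
Finally, a single entry $\delta=(\delta^u_{ij})_{LR}$ gives $\Delta_{ab}=m_{\tilde q}^2\,\delta\,(K_L)^*_{ia}(K_R)_{jb}$. Unitarity of $K_{L,R}$ implies $|\Delta_{sd}|+|\Delta_{ds}|\le m_{\tilde q}^2|\delta|$, and (13) follows.
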